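\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\icv}{\preceq_{\mathrm{icv}}}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Monotonicity of the frog model with drift on trees of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all large $d$, the one-per-site frog model on the $d$-ary tree has exactly one phase transition as the drift varies, and that the critical drift is strictly decreasing in $d$. The critical process is transient. Monotonicity in the drift comes from an inequality, valid on every $d$-ary tree, which says when the best move for a frog is towards the root. Monotonicity in the degree comes from an exact recursion for the process, which locates the transition to within $o(d^{-2})$.
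\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{frog model with drift} $\FM(d,p)$ on the rooted $d$-ary tree $\mathbb T_d$. The root starts with an awake frog and every other vertex with a sleeping one. An awake frog steps to its parent with probability $p\in(0,1)$ and to a uniformly chosen child with probability $q=1-p$. From the root it always steps to a uniformly chosen child. A sleeping frog wakes when its vertex is first visited, and then walks independently by the same rule. Let $V(d,p)$ be the number of steps into the root. Call the process \emph{recurrent} if $V(d,p)=\infty$ almost surely and \emph{transient} if $V(d,p)<\infty$ almost surely. The \emph{critical drift} is
$$p_d=\inf\{p\colon \FM(d,p)\text{ is recurrent}\}.$$

Hoffman, Johnson and Junge studied the case $p=1/(d+1)$ of simple random walk, and proved recurrence for $d=2$ and transience for $d\geq5$ \cite{HJJ1}. Beckman, Frank, Jiang, Junge and Tang made the drift a free parameter and showed that $p_d\leq .4155$ \cite{BFJJT}. Guo, Tang and Wei lowered this to $1/3$ \cite{GTW}. Bailey, Junge and Liu obtained $5/17$ for $d\geq3$, as well as $\limsup p_d\leq 1/6$ \cite{BJL}. Further computer-assisted bounds are in \cite{M}. The expected limit of $p_d$ is
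$$p_*=\frac{2-\sqrt2}{4}\approx .1464,$$
the critical drift of the branching random walk that doubles at each step away from the root.

Two basic questions were raised in \cite{BFJJT}. The first is whether $p_d$ separates the two phases, or whether the process can switch between them several times as $p$ grows. The second is whether $p_d$ decreases with $d$. Affirmative answers are conjectured in \cite{BJL,M}, and the first question is still listed as open in \cite{AJ}. Neither answer follows from general principles. Only steps away from the root wake frogs, and recurrence does fail to be monotone in $p$ when frogs can die \cite{AJ}. The critical survival probability for frogs that die is not monotone in the graph either \cite{FMS}. For $\FM(d,p)$ itself, the known comparison is between the degrees $d$ and $kd$ at a fixed drift \cite{BFJJT}. Monotonicity in $d$ has otherwise been proved for subprocesses \cite{BFJJT,M}.

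We answer both questions for all but finitely many degrees. Write $X\icv Y$ if $\E\varphi(X)\leq\E\varphi(Y)$ for every concave nondecreasing $\varphi$ with $\varphi(0)=0$, where $\varphi(\infty)=\lim_k\varphi(k)$. This is the \emph{increasing concave order}.

\begin{thm}\label{thm:main}
There is a $d_0$ such that the following hold for all $d\geq d_0$.
\begin{enumerate}[(i)]
\item $\FM(d,p)$ is recurrent for $p>p_d$. For $p\leq p_d$ it is transient and $\E V(d,p)\leq 3/2$.
\item $p_{d+1}<p_d$.
\item $V(d,p)\icv V(d,p')$ whenever $p\leq p'$.
\end{enumerate}
In particular, if $\FM(d,p)$ is recurrent, then so is $\FM(d',p')$ for all $d'\geq d$ and $p'\geq p$.
\end{thm}

The proof rests on three propositions about the number of frogs that leave a subtree. Fix a non-root vertex $x$. Start with $k$ awake frogs at $x$ and a sleeping frog at each strict descendant of $x$, and remove frogs when they step from $x$ to its parent. Let $a(d,p)$ be the expected number removed when $k=1$. Let $N(d,p)$ be the number removed when $k=2$, which is the situation just after $x$ is first visited, and set $m(d,p)=\E N(d,p)$. Note that $a(d,p)\leq m(d,p)$.

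The first proposition holds for every degree.

\begin{prop}\label{prop:drift}
Let $d\geq2$ and suppose that $a(d,p)\leq1$. If $p'<p$, then
$$V(d,p')\icv V(d,p),\qquad a(d,p')\leq a(d,p),\qquad m(d,p')\leq m(d,p).$$
If $p'>p$, then the reverse inequalities hold.
\end{prop}

We do not couple the two drifts. We show that, whatever the other frogs do, a given frog is worth more at its parent than at a random child. The ingredient behind this is that extra frogs have diminishing returns, which Johnson and Junge used to compare initial configurations in the increasing concave order \cite{JJ}. Passing from one step to the whole process is the policy improvement argument of dynamic programming \cite{H}.

To apply Proposition~\ref{prop:drift} up to $p_d$, we need to know that $m(d,p)$ stays small there. For the branching random walk, the analogous mean is $m_*=2-\sqrt2\approx.586$ at $p_*$ and is infinite above $p_*$. This suggests defining
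$$\theta_d=\sup\{p\colon m(d,p)\leq 3/5\}.$$

\begin{prop}\label{prop:expansion}
There is a function $F$, smooth near $0$, with $F(0)=p_*$ and $F'(0)=(2+3\sqrt2)/32$, such that
$$\theta_d=F(1/d)+o(d^{-2}).$$
\end{prop}

\begin{prop}\label{prop:gap}
For all large $d$, $\FM(d,p)$ is recurrent for every $p>\theta_d$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:drift} and Lemma~\ref{lem:theta} give $m(d,p)\leq3/5$ and $\E V(d,p)\leq3/2$ for all $p\leq\theta_d$. With Proposition~\ref{prop:gap}, this shows that $p_d=\theta_d$ and proves (i). Proposition~\ref{prop:expansion} then gives
$$p_d-p_{d+1}=(F'(0)+o(1))d^{-2},$$
which is (ii). Part (iii) is Proposition~\ref{prop:drift} if $p'\leq p_d$, and otherwise $V(d,p')=\infty$.
\end{proof}

The expansion also identifies $p_*$ as the limit of $p_d$, but the point here is the size of its error term, which is smaller than the gap between consecutive degrees. Expansions of critical values in the inverse degree are familiar from percolation \cite{HS}. Ours comes from a recursion on a star graph. Such recursions were used in \cite{HJJ2,BJL} for a non-backtracking subprocess in which each subtree is entered once. That subprocess cannot be recurrent near $p_*$ for large $d$ \cite{BJL}. We instead record the response of a subtree to every frog that enters it, so nothing is discarded.

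The conjectures are not settled in full. We have not computed $d_0$, and Theorem~\ref{thm:main} says nothing about smaller degrees. We also do not prove the stronger conjecture in \cite{M} that $V(d,p)$ increases in the usual stochastic order.

\section{The star process}\label{sec:star}

It is convenient to sample the paths of all frogs in advance. The frogs that wake then form the smallest set that contains the initially awake frogs and every frog whose vertex lies on the path of a member. So the order in which frogs move has no effect on the outcome, and deleting frogs or shortening paths can only reduce the number of visits to a vertex. Each frog that wakes does so through a finite chain of finite path segments. Hence, if we remove frogs when they step below level $n$, visit counts increase to their unrestricted values as $n\to\infty$.

A \emph{branch of height $n$} consists of the first $n$ levels of the subtree at a non-root vertex $x$, with a sleeping frog at each vertex, including $x$. Frogs that step below the last level are removed. Frogs that step from $x$ to its parent \emph{exit} and are also removed. Insert awake frogs at $x$ one at a time, waiting after each until no awake frog remains. Let $X_j$ be the number of exits that follow the $j$th insertion, and let $\nu_n$ be the law of $(X_j)_{j\geq1}$. Let $\nu_0$ be the law of the zero sequence. We write $X^{(n)}$ for the first term under $\nu_n$. Then $X^{(n)}\uparrow N(d,p)$.

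\begin{lemma}\label{lem:theta}
The function $p\mapsto m(d,p)$ is lower semicontinuous. If $m=m(d,p)<1$, then $\E V(d,p)\leq m/(1-m)$.
\end{lemma}

\begin{proof}
Each $\E X^{(n)}$ is an expectation for a finite absorbing Markov chain, so it is continuous in $p$. This gives the first claim. For the second, let $V_n$ count root visits when frogs are removed below level $n$. It has finite mean. Send frogs from the root one at a time, and run the chosen branch until it has no awake frogs. That branch can only have lost sleeping frogs, so the conditional mean number of returns is at most $m$. There are $1+V_n$ departures from the root, whence $\E V_n\leq m(1+\E V_n)$. Now let $n\to\infty$.
\end{proof}

Let $\nu$ be the law of a sequence of nonnegative integers. The \emph{star process} uses $d$ independent sequences with law $\nu$ and a counter $Z$. Each step first lowers $Z$ by one. With probability $p$ the step is an exit. Otherwise we choose one of the sequences uniformly, read its first unread term, and add that term to $Z$. The first \emph{round} starts from $Z=2$ and ends when $Z=0$. Each later round starts from $Z=1$ and continues with the same sequences. We allow $d=\infty$, meaning that every term is read from a new sequence.

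Let $X_j^+$ be the number of exits in round $j$. When all rounds are almost surely finite, we write $\Phi_{d,p}\nu$ for the law of $(X_j^+)_{j\geq 1}$. Write $\nu\preceq\nu'$ if the two laws can be coupled so that every partial sum of the first sequence is at most the corresponding partial sum of the second.

\begin{lemma}\label{lem:star}
We have $\nu_{n+1}=\Phi_{d,p}\nu_n$. If $\nu\preceq\nu'$, then $\Phi_{d,p}\nu\preceq\Phi_{d,p}\nu'$ whenever both are defined.
\end{lemma}

\begin{proof}
In a branch of height $n+1$, let $Z$ count the awake frogs at the top vertex $x$. It starts at $2$ because the first insertion wakes the frog at $x$. Move these frogs one at a time. When one steps to a child, run the branch at that child until it has no awake frogs, holding those that return at $x$. The $d$ branches at the children respond according to independent sequences with law $\nu_n$. This is the star process.

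For the second claim, use the same exits and choices of sequence in both processes. Let $S(t)$ be the sum of the terms read in the first $t$ steps. Round $k$ ends at the first $t$ with $k+1+S(t)\leq t$. This time increases with the partial sums of the sequences, and so does the number of exits up to it.
\end{proof}

We will work in a compact set of laws. Put $r(k)=(1.1)^k-1-k/10$. Let $\C$ be the set of $\nu$ such that, for every $j$ and almost surely,
\begin{equation}\label{eq:class}
\E[X_j\mid X_1,\dots,X_{j-1}]\leq\frac35
\quad\text{and}\quad
\E[r(X_j)\mid X_1,\dots,X_{j-1}]\leq\frac1{100}.
\end{equation}
After multiplying by the probability of the conditioning event, these constraints are linear in $\nu$. So $\C$ is convex. It is tight, and closed by Fatou's lemma, so it is compact in the weak topology. The mean $m_\nu=\E X_1$ is continuous on $\C$ by uniform integrability. Set $I=[1/8,3/20]$.

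\begin{lemma}\label{lem:class}
Let $\nu\in\C$, $p\in I$ and $2\leq d\leq\infty$.
\begin{enumerate}[(a)]
\item There is an absolute constant $\lambda<1$ such that, given any history with counter $Z$, the probability that the counter stays positive for $t$ more steps is at most $(31/30)^Z\lambda^t$.
\item The law $\Phi_{d,p}\nu$ satisfies all of the constraints \eqref{eq:class}, except possibly $\E X_1^+\leq3/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=1/30$. The binomial theorem gives $(1+y)^k-1-yk\leq r(k)/9$. Given the history, suppose that the next step reads a term $X$, and let $\mu\leq3/5$ be its conditional mean. Then
$$\E(1+y)^X\leq1+\mu y+y^2.$$
So each step multiplies $(1+y)^Z$ in expectation by at most $\lambda=(1+\tfrac35y+y^2)/(1+y)<1$. This proves (a).

For (b), let $W$ count the exits so far in the current round. Put $\ell=y-\frac52y^2$ and
$$U=(1.1)^W(1+y)^Z-1-W/10-\ell Z\geq0.$$
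When $Z\geq1$, the expected increment of $U$ is at most
$$(1.1)^W(1+y)^{Z-1}\Big[\frac p{10}+qy^2-(1-q\mu)y\Big]-\frac p{10}+(1-q\mu)\ell.$$
The bracket is at most $(71p-11)/900<0$, so we may replace the factor in front of it by $1$. This leaves $qy^2-\frac52(1-q\mu)y^2\leq0$. Thus $U$ is a nonnegative supermartingale during the round. It starts at no more than $6y^2<1/100$ and ends at $r(X_j^+)$, which gives the second constraint.

Similarly, $W+Z/3$ has expected increment at most $(12p-2)/15<0$. So a round that starts from $Z=1$ has conditional mean at most $1/3$.
\end{proof}

\section{Proof of Proposition~\ref{prop:drift}}

\begin{proof}
Fix $n$ and remove frogs when they step below level $n$. We treat two versions of the process together. In one, frogs that reach the root continue as usual. In the other, they are removed. In both, the \emph{count} is the number of steps into the root so far. With suitable initial configurations, the final count is the truncated version of $V(d,p)$ or of the variables that define $a(d,p)$ and $m(d,p)$. By monotone convergence, it suffices to compare the expected final value of $\varphi(\text{count})$ at drifts $p$ and $p'$. Here $\varphi$ is concave and nondecreasing with $\varphi(0)=0$.

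A \emph{state} records the sleeping frogs, the positions of the awake frogs, and the count. Let $u(s)$ be the expected final value of $\varphi(\text{count})$ from state $s$, at drift $p$. If $S$ is a state with no awake frogs, let $v_S(x)$ be the expected increase in $\varphi(\text{count})$, at drift $p$, caused by one extra frog arriving at $x$. The arrival wakes any frog sleeping at $x$, and is counted if $x$ is the root. At level $n+1$ we have $v_S=0$.

Suppose that $S'$ is obtained from $S$ by deleting sleeping frogs and raising the count. Using the same paths for both, and the concavity of $\varphi$, we see that $v_{S'}\leq v_S$. Releasing frogs one at a time, we deduce that
\begin{equation}\label{eq:subadd}
\text{$k$ frogs arriving at $x$ in state $S'$ cause an expected increase of at most $k\,v_S(x)$.}
\end{equation}

Let $z$ be a non-root vertex of level at most $n$ with no sleeping frog in $S$. Write $z^-$ for its parent and $z_1,\dots,z_d$ for its children. Run an extra frog from $z$, together with the frogs it wakes, holding each just before it arrives at $z^-$. The expected number held is at most $a(d,p)\leq1$, and the count has not changed. So \eqref{eq:subadd} gives $v_S(z)\leq v_S(z^-)$. On the other hand, conditioning on the first step gives
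$$v_S(z)=p\,v_S(z^-)+\frac qd\sum_{i=1}^dv_S(z_i).$$
Since $q>0$, it follows that
\begin{equation}\label{eq:up}
\frac1d\sum_{i=1}^dv_S(z_i)\leq v_S(z^-).
\end{equation}

Now let $s$ be any state with an awake frog at a non-root vertex $z$. Write $s^x$ for the state after this frog steps to $x$. To evaluate $u(s^x)$, we may delay its arrival until all other awake frogs have finished. They leave a random state $S$ whose law does not depend on $x$, and which has no sleeping frog at $z$. Then $u(s^x)=\E[\varphi(\text{count in }S)+v_S(x)]$. By \eqref{eq:up},
$$D(s,z):=u(s^{z^-})-\frac1d\sum_{i=1}^du(s^{z_i})\geq0.$$

Finally, run the process at drift $p'$, one step at a time, through states $s_0,\dots,s_M$. A step at drift $p$ would preserve $u$ in expectation. So a step from $z$ at drift $p'$ changes $u$ in expectation by $(p'-p)D(s_t,z)$, and a step from the root has expected change $0$. There are finitely many frogs, so the increments of $u(s_t)$ are bounded and $\E M<\infty$. Therefore $\E u(s_M)-u(s_0)$ is nonnegative if $p'>p$ and nonpositive if $p'<p$. Since $u(s_M)$ is the final value of $\varphi(\text{count})$ at drift $p'$, this is the required comparison.
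\end{proof}

\section{Proof of Proposition~\ref{prop:expansion}}

Throughout this section $\epsilon=1/d$. We first expand the star process in powers of $\epsilon$, and then show that $\theta_d$ is determined by the fixed points of $\Phi_{d,p}$. Write $\E_d$ for expectation in the star process.

\begin{lemma}\label{lem:expand}
Let $G$ be a function of $(X_1^+,\dots,X_k^+)$ that is bounded in absolute value by a polynomial. Uniformly over $(\nu,p)\in\C\times I$,
$$\E_dG=w_0+\epsilon w_1+\epsilon^2w_2+O(\epsilon^3).$$
Here $w_0=\E_\infty G$, the $w_i$ do not depend on $d$, and $\E_dG,w_0,w_1,w_2$ are continuous on $\C\times I$.
\end{lemma}

\begin{proof}
Stop the star process at the end of round $k$. View it as a Markov chain $s_0,\dots,s_M$ whose state is the history so far, with the sequences labelled in order of first use. If $j$ sequences have been used, the next step reads from each of them with probability $q\epsilon$, and from a new one with probability $q(1-j\epsilon)$. So the transition operator is $\mathsf P+\epsilon\mathsf Q$, where $\mathsf P$ is the operator for $d=\infty$ and
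$$\mathsf Qw(s)=q\sum_{i=1}^j\Big(\E[w\text{ after reading from sequence }i]-\E[w\text{ after reading from a new sequence}]\Big).$$

Let $|s|$ be the number of steps taken, plus $Z+k$. Call a function of the state \emph{tame} if it is bounded in absolute value by a polynomial in $|s|$, uniformly over $\C\times I$. By \eqref{eq:class}, $\mathsf Q$ maps tame functions to tame functions.

The number $M'$ of steps remaining from $s$ is at most the time the counter would take to reach $0$ if $k$ were added to it now. By Lemma~\ref{lem:class}(a), every moment of $M'$ is tame, uniformly in $d\leq\infty$. All later states have size at most $|s|+M'$. Hence $s\mapsto\E_d^s\sum_{t<M}|w(s_t)|$ is tame, uniformly in $d$, whenever $w$ is tame. Here $\E_d^s$ refers to the chain started from $s$.

We may therefore define tame functions
\begin{equation}\label{eq:w}
w_0(s)=\E^s_\infty G,\qquad w_{i+1}(s)=\E^s_\infty\sum_{t<M}\mathsf Qw_i(s_t).
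\end{equation}
At nonterminal states, $\mathsf Pw_0=w_0$ and $\mathsf Pw_{i+1}=w_{i+1}-\mathsf Qw_i$. So $w=w_0+\epsilon w_1+\epsilon^2w_2$ satisfies
$$(\mathsf P+\epsilon\mathsf Q)w=w+\epsilon^3\mathsf Qw_2$$
at nonterminal states, and equals $G$ at terminal states. Summing along the chain gives
$$\E_dG=w(s_0)+\epsilon^3\,\E_d\sum_{t<M}\mathsf Qw_2(s_t).$$
This is the expansion, with coefficients $w_i(s_0)$.

It remains to check continuity. For fixed $d$ there are finitely many histories with $M\leq t$, since the terms read sum to at most $t$. The probability of each is a polynomial in $p$ and the cylinder probabilities of $\nu$. By Lemma~\ref{lem:class}(a), the histories with $M>t$ contribute an amount that tends to $0$ uniformly as $t\to\infty$. So $\E_dG$ is continuous. The expansion now exhibits $w_0$, $w_1$ and $w_2$, in turn, as uniform limits of continuous functions.
\end{proof}

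Taking $G$ to be the indicator of a cylinder shows that $(\nu,p)\mapsto\Phi_{d,p}\nu$ is continuous on $\C\times I$ for each $d\leq\infty$.

\begin{lemma}\label{lem:fixed}
Let $p\in I$. Then $m(d,p)\leq3/5$ if and only if $\Phi_{d,p}$ has a fixed point in $\C$.
\end{lemma}

\begin{proof}
If $m(d,p)\leq3/5$, then Lemma~\ref{lem:class}(b) shows inductively that $\nu_n\in\C$ for all $n$. These laws increase by Lemma~\ref{lem:star}, so they converge in $\C$. By continuity the limit is a fixed point. Conversely, a fixed point $\nu\in\C$ dominates $\nu_0$ and hence every $\nu_n$. So $m(d,p)\leq m_\nu\leq3/5$.
\end{proof}

Put $q_*=1-p_*$. Since $8p_*q_*=1$ and $m_*=1/(2q_*)$, we have the identity
\begin{equation}\label{eq:identity}
2p-m(1-qm)=(2-m^2)(p-p_*)+q_*(m-m_*)^2.
\end{equation}
The next lemma reduces the fixed point equation to a perturbation of this expression.

\begin{lemma}\label{lem:scalar}
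There are a smooth function $\alpha$ on $[0,3/5]\times I$ and a continuous function $b$ on $\C\times I$ with the following property. If $p\in I$ and $\nu\in\C$ is a fixed point of $\Phi_{d,p}$, then $m=m_\nu$ satisfies
\begin{equation}\label{eq:scalar}
(2-m^2)(p-p_*)+q_*(m-m_*)^2=\epsilon\,\alpha(m,p)-\epsilon^2b(\nu,p)+O(\epsilon^3),
\end{equation}
uniformly in $\nu$ and $p$. Moreover, $\alpha(m_*,p_*)=(4-\sqrt2)/8$.
\end{lemma}

\begin{proof}
For $\nu\in\C$ set
$$f=\E X_1(X_1-1),\qquad g=\E X_2,\qquad h=\E X_1X_2,\qquad \beta=qm,\qquad\tau=\frac p{1-\beta}.$$
Note that $1-\beta\geq2/5$ and $\tau\leq1/3$.

When $d=\infty$, let $R$ be the number of exits in a round that starts from $Z=1$. Conditioning on the first step gives $\E R=\tau$ and $\E R(R-1)=qf\tau^2/(1-\beta)$. The variables $X_1^+$ and $X_2^+$ are independent sums of two copies and one copy of $R$, respectively. So, with $\kappa=2q\tau^2/(1-\beta)\leq5/9$,
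\begin{equation}\label{eq:zeroth}
\begin{aligned}
\E_\infty X_1^+&=2\tau, &\qquad \E_\infty X_1^+(X_1^+-1)&=2\tau^2+\kappa f,\\
\E_\infty X_2^+&=\tau, & \E_\infty X_1^+X_2^+&=2\tau^2.
\end{aligned}
\end{equation}

Next we compute $w_1$ from \eqref{eq:w} for $G=X_1^+$. Here $w_0(s)=W+\tau Z$, where $W$ is the number of exits so far. When $d=\infty$, each used sequence has been read exactly once, and one whose first term was $k$ contributes $q\tau(\E[X_2\mid X_1=k]-m)$ to $\mathsf Qw_0$. If it is read at step $t$, it makes this contribution at each of $s_t,\dots,s_{M-1}$. The conditional expected number of these states is $Z_t/(1-\beta)$, where $Z_t=Z_{t-1}-1+k$ is the counter after step $t$. Hence
$$w_1(s_0)=\frac{q^2\tau}{1-\beta}\,\E_\infty\sum_{t=1}^M\big[(Z_{t-1}-1)(g-m)+h-m^2\big].$$
We have $\E_\infty M=2/(1-\beta)$. The expected increment of $Z(Z-1)$ is $qf-2(1-\beta)(Z-1)$, so optional stopping gives
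$$\E_\infty\sum_{t=1}^M(Z_{t-1}-1)=\frac1{1-\beta}+\frac{qf}{(1-\beta)^2}.$$
Therefore $w_1(s_0)=-\Gamma/(1-\beta)$, where
$$\Gamma(m,f,g,h,p)=\frac{pq^2}{(1-\beta)^2}\Big[(m-g)\Big(1+\frac{qf}{1-\beta}\Big)+2(m^2-h)\Big].$$

Now suppose that $\nu$ is a fixed point. Lemma~\ref{lem:expand} with $G=X_1^+$ gives
\begin{equation}\label{eq:mean}
2p-m(1-qm)=\epsilon\,\Gamma(m,f,g,h,p)-\epsilon^2(1-\beta)w_2(s_0)+O(\epsilon^3).
\end{equation}
Apply the same lemma to the other three statistics in \eqref{eq:zeroth}. Since $\kappa\leq 5/9$, we can solve for $f$, and obtain
$$(f,g,h)=\Big(\frac{2\tau^2}{1-\kappa},\,\tau,\,2\tau^2\Big)+\epsilon B(\nu,p)+O(\epsilon^2)$$
with $B$ continuous on $\C\times I$. Substitute this into \eqref{eq:mean}, expand the smooth function $\Gamma$ to first order, and use \eqref{eq:identity}. The result is \eqref{eq:scalar} with
$$\alpha(m,p)=\Gamma\Big(m,\frac{2\tau^2}{1-\kappa},\tau,2\tau^2,p\Big).$$

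At $(m_*,p_*)$ we have $\beta=1/2$, $m=2\tau$, $4q\tau=1$ and $\kappa=\tau=1-1/\sqrt2$. Thus
\[\alpha(m_*,p_*)=4p_*q_*^2\big(\sqrt2\,\tau+4\tau^2\big)=\frac{\sqrt2+4\tau}8=\frac{4-\sqrt2}8.\qedhere\]
\end{proof}

We have no formula for $b$, but only its value at one point will matter.

\begin{lemma}\label{lem:limit}
The map $\Phi_{\infty,p_*}$ has a unique fixed point $\nu_*$ in $\C$, and its mean is $m_*$. Suppose that, along a sequence $d\to\infty$, the law $\nu\in\C$ is a fixed point of $\Phi_{d,p}$ with $p=p(d)\in I$. Then $\limsup p\leq p_*$. If $p\to p_*$, then $\nu\to\nu_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeroth}, the means of the iterates of $\Phi_{\infty,p_*}$ from $\nu_0$ follow the map $m\mapsto2p_*/(1-q_*m)$. By \eqref{eq:identity} its only fixed point is $m_*$, so the means increase to $m_*<3/5$. As in Lemma~\ref{lem:fixed}, the iterates converge to a fixed point $\nu_*\in\C$ that is dominated by every other one. Any fixed point in $\C$ has mean $m_*$, so its first term has the same law as under $\nu_*$. Since $\Phi_{\infty,p_*}\nu$ depends only on the law of the first term, the fixed point is unique.

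The bound $\limsup p\leq p_*$ follows from \eqref{eq:scalar}. If $p\to p_*$, then by Lemma~\ref{lem:expand} every limit point of $\nu$ in the compact set $\C$ is a fixed point of $\Phi_{\infty,p_*}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $b_*=b(\nu_*,p_*)$, and regard $\epsilon$ for the moment as a real variable. By the implicit function theorem, the equation
$$(2-m^2)(p-p_*)+q_*(m-m_*)^2=\epsilon\,\alpha(m,p)-\epsilon^2b_*$$
defines a smooth function $p=\Pi(m,\epsilon)$ near $(m_*,0)$. The function
$$\Pi(m,0)=p_*-\frac{q_*(m-m_*)^2}{2-m^2}$$
has a nondegenerate maximum at $m_*$. So, on a fixed neighborhood of $m_*$ and for small $\epsilon$, the function $\Pi(\cdot,\epsilon)$ has a unique maximizer $\hat m(\epsilon)$. It is smooth in $\epsilon$, and $\hat m(0)=m_*$. Define $F(\epsilon)=\Pi(\hat m(\epsilon),\epsilon)$. Then $F(0)=p_*$ and
$$F'(0)=\frac{\alpha(m_*,p_*)}{2-m_*^2}=\frac{2+3\sqrt2}{32}.$$

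Consider fixed points $\nu\in\C$ of $\Phi_{d,p}$ with $d\to\infty$ and $p\to p_*$. Lemma~\ref{lem:limit} gives $m_\nu\to m_*$ and $b(\nu,p)\to b_*$. So \eqref{eq:scalar} implies that $p=\Pi(m_\nu,\epsilon)+o(\epsilon^2)$. In particular, for some constant $C$,
\begin{equation}\label{eq:window}
F(\epsilon)-C\big(m_\nu-\hat m(\epsilon)\big)^2+o(\epsilon^2)\leq p\leq F(\epsilon)+o(\epsilon^2).
\end{equation}

We first bound $\theta_d$ from below. Fix $\delta>0$ and let $p=F(\epsilon)-\delta\epsilon^2$. To find a fixed point, we lower the drift whenever the mean is too large. For $\nu\in\C$ put
$$\xi(\nu)=\big(m_\nu-\hat m(\epsilon)\big)_+,\qquad \pi(\nu)=p-\xi(\nu),\qquad T\nu=\Phi_{d,\pi(\nu)}\nu.$$
For large $d$ we have $\xi\leq1/50$ and $\pi\in I$, and $T$ is continuous.

We claim that $T$ maps $\C$ into itself for large $d$. By Lemma~\ref{lem:class}(b), only the mean needs checking. By Lemma~\ref{lem:expand} and \eqref{eq:zeroth}, we have $m_{T\nu}=H(m_\nu)+o(1)$ uniformly in $\nu$, where
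$$H(m)=\frac{2\pi_0}{1-(1-\pi_0)m},\qquad \pi_0=p_*-(m-m_*)_+.$$
If $m\leq m_*$, then $H(m)\leq m_*$. If $m=m_*+x\in(m_*,3/5]$, then \eqref{eq:identity} shows that $H(m)-m$ has the sign of $-(2-m^2)x+q_*x^2$, which is negative. So the continuous function $H$ is less than $3/5$ on $[0,3/5]$, and the claim follows.

By the Schauder--Tychonoff theorem, $T$ has a fixed point $\nu\in\C$. Write $\xi=\xi(\nu)$, so that $\nu$ is a fixed point of $\Phi_{d,p-\xi}$. Suppose that $\xi>0$ for infinitely many $d$. Along these, $m_\nu-m_*=\xi+o(1)$, and \eqref{eq:scalar} gives $-(2-m_\nu^2)\xi+q_*\xi^2=o(1)$. Hence $\xi\to0$. Now \eqref{eq:window} applies to the drift $p-\xi$ and gives
$$\delta\epsilon^2+\xi\leq C\xi^2+o(\epsilon^2),$$
which is impossible. So $\xi=0$ for all large $d$, and $\nu$ is a fixed point of $\Phi_{d,p}$. By Lemma~\ref{lem:fixed}, $\theta_d\geq F(\epsilon)-\delta\epsilon^2$.

For the upper bound, let $p=\min(\theta_d,3/20)$, which lies in $I$ for large $d$. Proposition~\ref{prop:drift} and Lemma~\ref{lem:theta} give $m(d,p)\leq3/5$, so $\Phi_{d,p}$ has a fixed point in $\C$. Lemma~\ref{lem:limit} and the lower bound show that $p\to p_*$. Thus $p=\theta_d$ for large $d$, and \eqref{eq:window} gives $\theta_d\leq F(\epsilon)+o(\epsilon^2)$. As $\delta$ was arbitrary, the proof is complete.
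\end{proof}

\section{Proof of Proposition~\ref{prop:gap}}

For $p\geq1/2$ the initially awake frog returns to the root infinitely often, so we take $p<1/2$. We begin with two sufficient conditions for recurrence.

\begin{lemma}\label{lem:infinite}
If $p<1/2$ and $\P(N(d,p)=\infty)>0$, then $\FM(d,p)$ is recurrent.
\end{lemma}

\begin{proof}
For a non-root vertex $x$, let $E_x$ be the event that the frog from $x$ first steps to a child, and that the subtree at this child, when entered by this frog alone, sends infinitely many frogs to $x$. The event depends only on the paths of the frogs from the subtree at $x$, and has probability $\gamma=q\,\P(N(d,p)=\infty)>0$. On $E_x$, each of infinitely many frogs continues from $x$ and independently reaches the root with a fixed positive probability. So $V(d,p)=\infty$ almost surely on the event that $E_x$ occurs for some visited $x$.

The frog from the root reaches every level. On first reaching level $2i\geq 2$, it has conditional probability $q^2p(1-1/d)$ of visiting two different children of its current vertex in its next three steps. So its range almost surely has infinitely many branch points. For every $k$, the range then contains $k$ non-root vertices whose subtrees are disjoint. Given the path of this frog, the corresponding events $E_x$ are independent. Hence $\P(V(d,p)<\infty)\leq(1-\gamma)^k$ for every $k$.
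\end{proof}

In the remaining arguments we use that the star processes for finite $d$ and for $d=\infty$ can be coupled to agree until some sequence is chosen twice. This happens within $t$ steps with probability at most $t^2/d$.

\begin{lemma}\label{lem:ignite}
For each $c\in(0,1/100]$ there are $K_0$ and $d_1$ with the following property. If $d\geq d_1$, $p\in[1/8,1/2)$ and $\P(X^{(n)}\geq K_0)\geq c$ for some $n\geq1$, then $\FM(d,p)$ is recurrent.
\end{lemma}

\begin{proof}
Choose $L$ so that $\P(\Bin(L,c/2)\geq32)\geq.95$. Then choose $K_0\geq L$ so that $\P(\Bin(32K,1/8)\geq2K)\geq.95$ for all $K\geq K_0$. We will show that, for large $d$ and all $K\geq K_0$,
\begin{equation}\label{eq:double}
\P(X^{(n)}\geq K)\geq c\quad\text{implies}\quad\P(X^{(n+1)}\geq2K)\geq c.
\end{equation}
Iterating gives $\P(N(d,p)=\infty)\geq c$, and Lemma~\ref{lem:infinite} then applies.

Let $c'=\P(X^{(n)}\geq K)\geq c$. Consider the first round of the star process with law $\nu_n$ and $d=\infty$, and think of the counter as a set of frogs. Call a step \emph{good} if it adds at least $K$ frogs. Move each of the two initial frogs once. If its step adds between $1$ and $K-1$ frogs, move one of those as well. Since $\P(X^{(n)}\geq1)\geq p$, each initial frog independently leads to a good step with probability at least
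$$qc'+q^2(p-c')_+c'\geq qc\big(1+q(p-c)\big)\geq.62c.$$
Here we used that the left side increases with $c'$, and that $q+q^2(p-c)$ decreases with $p$. So a good step occurs with probability at least $1-(1-.62c)^2\geq1.2c$.

After a good step, move $L$ of the added frogs. With probability at least $.95$, at least $32$ of these steps are good, and then $Z\geq32K$. We have used at most $L+4$ steps. So for finite $d$ the counter reaches $32K$ with probability at least $1.14c-(L+4)^2/d$.

From there the round lasts at least $32K$ more steps, each of which is an exit with probability $p\geq1/8$. Thus
$$\P(X^{(n+1)}\geq2K)\geq.95\big(1.14c-(L+4)^2/d\big),$$
which is at least $c$ for large $d$. This is \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose that the claim fails. Then there are $d_j\to\infty$ and $p_j\in(\theta_{d_j},1/2)$ such that $\FM(d_j,p_j)$ is not recurrent. (In this proof only, $p_j$ denotes these drifts.) Pass to a subsequence along which $p_j\to p$ and $N_j=N(d_j,p_j)$ converges in law to a variable $N$ on $\{0,1,\dots,\infty\}$. By Proposition~\ref{prop:expansion}, $p\in[p_*,1/2]$.

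First, $N$ is almost surely finite. Otherwise, choose $c\leq1/100$ with $0<c<\P(N=\infty)$, and take $K_0$ from Lemma~\ref{lem:ignite}. For large $j$ we have $\P(N_j\geq K_0)>c$. The same then holds for a branch of some finite height, so $\FM(d_j,p_j)$ is recurrent, a contradiction.

Next we identify $p$ and $\mu=\E N$. Let $W$ be the number of exits in the first round of the star process with $d=\infty$, drift $p$, and first terms distributed as $N$. We allow this round to be infinite. Fix $K$ and $t$, and let $A$ be the event that the first round has at least $K$ exits within its first $t$ steps. For the parameters $(d_j,p_j)$, Lemma~\ref{lem:star} gives
$$\P(X^{(n+1)}\geq K)\geq\P_\infty(A)-t^2/d_j,$$
where $\P_\infty$ refers to the star process with $d=\infty$, drift $p_j$ and law $\nu_n$. The probability $\P_\infty(A)$ is a continuous function of $p_j$ and the law of $\min(X^{(n)},t)$. Letting $n$, then $j$, and then $t$ tend to infinity, we find that $N$ stochastically dominates $W$.

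The steps in the round that defines $W$ form a Galton--Watson process with two ancestors and offspring mean $q\mu$. If $q\mu>1$, then the round is infinite with positive probability. In that case $W=\infty$, which is impossible since $N$ is finite. So $q\mu\leq1$, and
$$\mu\geq\E W=\frac{2p}{1-q\mu}.$$
This excludes $q\mu=1$ and gives $2p\leq\mu(1-q\mu)\leq1/(4q)$. Thus $8pq\leq1$, which forces $p=p_*$. Now \eqref{eq:identity} gives $\mu=m_*$.

For large $j$ we therefore have $p_j\in I$. Since $p_j>\theta_{d_j}$, there is a first height $n_j$ at which $Y_j=X^{(n_j)}$ has mean greater than $3/5$. By Lemma~\ref{lem:class}(b), the laws at all smaller heights lie in $\C$, and $\E r(Y_j)\leq1/100$. So the $Y_j$ are uniformly integrable. Since $N_j$ stochastically dominates $Y_j$,
$$\frac35\leq\limsup_j\E Y_j\leq\E N=2-\sqrt2<\frac35.$$
This contradiction completes the proof.
\end{proof}

\end{document}
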